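# Exact and local two-band description of topological superfluidity in nonuniform spin-orbit-coupled Fermi gases

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-dimensional Fermi superfluids with *s*-wave pairing, spin-orbit coupling and Zeeman splitting $h$ are often modelled as spinless *p*-wave superfluids. Existing reductions from four Bogoliubov-de Gennes bands to two are approximate and need a small parameter. We construct an exact reduction for arbitrary profiles of the pair potential $\Delta$ and chemical potential $\mu$, at any spin-orbit strength. The two-band Hamiltonian is energy independent, and its range does not depend on the excitation gap. The theory reproduces the ground state, the self-consistency conditions, and all quasiparticles up to any chosen energy below $\delta=h-\min(\sup\mu,\sup|\Delta|)$. It requires only $\delta>0$, which holds throughout the topological phase and across its boundary. A Chern-number obstruction shows that $\delta$ is the best threshold that is independent of the spin-orbit coupling.

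## 1 Introduction

Spin-orbit coupling and a sufficiently large Zeeman splitting turn a two-dimensional (2D) *s*-wave superfluid into a topological one [1–4]. Its vortices and edges carry Majorana excitations, like those of a spinless chiral *p*-wave superfluid [5]. The microscopic Bogoliubov-de Gennes (BdG) equation has four components, whereas the *p*-wave model has two. Relating them is difficult because the bands to be kept and the bands to be removed overlap in energy.

Previous reductions project onto the lower helicity band [3,4] or expand at large Zeeman energy [6,7]. Brand, Toikka and Zülicke [8] used Feshbach partitioning to obtain a self-consistent two-band theory of the uniform gas, assuming $|\Delta|\ll h$. Its critical pair potential can be too small by a factor of 14, and its validity for nonuniform systems was left open. Thompson, Brand and Zülicke [9] extended the method to step-like interfaces at weak spin-orbit coupling, keeping both spin sectors.

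Here we remove the approximations. Let $\mu_{\rm m}$ and $\Delta_{\rm m}$ be upper bounds on the local chemical potential and on $|\Delta(\mathbf r)|$, and suppose that

$$
\delta\equiv h-\min(\mu_{\rm m},\Delta_{\rm m})>0 . \tag{1}
$$

For any $0<\eta<\delta$ we construct a two-band BdG Hamiltonian $H_{\rm eff}=W^\dagger\mathcal HW$, where $\mathcal H$ is the four-band Hamiltonian and $W^\dagger W=1$. We also construct two projectors $P_\pm$ such that

$$
\varphi(\mathcal H)=W\varphi(H_{\rm eff})W^\dagger+\varphi_+P_++\varphi_-P_- . \tag{2}
$$

This holds for every bounded Borel function $\varphi$ that equals a constant $\varphi_+$ for $E>\eta$ and a constant $\varphi_-$ for $E<-\eta$. It therefore covers all states in the window $|E|\le\eta$, as well as the ground state. The operators $W$, $P_\pm$ and $H_{\rm eff}$ are local, with bounds independent of the gap and the system size.

Our approach can be compared with several general methods. Feshbach partitioning [10] is exact but energy dependent, and the Schrieffer-Wolff transformation [11] needs separated spectra. The idea of an exactly reproduced energy window comes from the theory of entangled bands [12], where smooth energy filters are also used [13]. The closest rigorous result known to us is that of Cornean, Gontier, Levitt and Monaco [14]. For generic periodic metals, they prove that $N$ bands lie in a smooth subspace of rank $N+1$, using Chern numbers, and that exponential localization generally fails. Approximate removal of empty and filled modes from Gaussian states is studied in Ref. [15]. Our new ingredient is a filtered Feshbach condition that is uniquely solvable at any coupling strength, without periodicity or additional bands.

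Section 2 gives the construction and proves its exactness and locality. Section 3 treats self-consistency and derives explicit forms of the Hamiltonian. Section 4 compares the result with Ref. [8] and establishes its optimality. We conclude in Section 5. The estimates for unbounded operators are in the Appendix. All results are analytical and concern static mean-field theory.

## 2 Filtered Feshbach partitioning of the BdG Hamiltonian

In the basis $(u^\uparrow,u^\downarrow,v^\uparrow,v^\downarrow)$ of Ref. [8],

$$
\mathcal H=\begin{pmatrix}\xi-h&\lambda_{\mathbf k}&0&-\Delta\\ \lambda_{\mathbf k}^*&\xi+h&\Delta&0\\0&\Delta^*&-\xi+h&\lambda_{\mathbf k}^*\\-\Delta^*&0&\lambda_{\mathbf k}&-\xi-h\end{pmatrix},\qquad \xi=\epsilon_{\mathbf k}-\mu(\mathbf r). \tag{3}
$$

Here $\mathbf k=-i\nabla$, $\epsilon_{\mathbf k}=\hbar^2k^2/2m$ and $h>0$. The spin-orbit term is $\lambda_{\mathbf k}=\lambda(k_x-ik_y)$, with adjoint $\lambda_{\mathbf k}^*$. The gas occupies the plane or any open region with hard walls. The function $\mu(\mathbf r)=\mu-V(\mathbf r)\le\mu_{\rm m}$ is locally bounded, so traps and disorder are included. The pair potential is any complex measurable function with $|\Delta(\mathbf r)|\le\Delta_{\rm m}$.

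Charge conjugation $C(u,v)=(v^*,u^*)$ satisfies $C\mathcal HC=-\mathcal H$. We write $\tau_j$ and $\sigma_j$ for Pauli matrices in particle-hole and spin space. We also set $\Lambda^2=\xi+\mu_{\rm m}+\delta\ge\epsilon_{\mathbf k}+\delta$ and denote the domain of $\Lambda^a$ by $D_a$.

### 2.1 Choice of the eliminated sector

For a smooth real function $\theta$, let $c=\cos\theta(\xi)$ and $s=\sin\theta(\xi)$. Define

$$
J_0\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}cu\\-sv\\cv\\-su\end{pmatrix},\qquad J_+x=\begin{pmatrix}0\\cx\\sx\\0\end{pmatrix},\qquad J_-y=\begin{pmatrix}sy\\0\\0\\cy\end{pmatrix}. \tag{4}
$$

Together these maps form a unitary operator. Both $J_0$ and $J\equiv(J_+,J_-)$ commute with $C$. The spin-orbit coupling drops out of

$$
J_+^\dagger\mathcal HJ_+=h+\xi\cos2\theta(\xi)+c\Delta s+s\Delta^*c . \tag{5}
$$

If $\mu_{\rm m}\le\Delta_{\rm m}$, we take $\theta=0$. Then $J$ spans the spin-$\downarrow$ sector, and (5) is at least $h-\mu_{\rm m}$.

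Otherwise we let $\theta$ decrease from $\pi/2$ to $0$, with $\theta(0)=\pi/4$ and $\theta(E)=0$ for $E\ge h$. Then $\xi\cos2\theta(\xi)\ge0$. Since $2\|cx\|\,\|sx\|\le\|x\|^2$, the operator (5) is at least $h-\Delta_{\rm m}$.

In both cases, charge conjugation gives the pair of bounds

$$
J_+^\dagger\mathcal HJ_+\ge\delta,\qquad J_-^\dagger\mathcal HJ_-\le-\delta . \tag{6}
$$

### 2.2 Construction of the two-band Hamiltonian

Choose $\eta<\eta'<\delta$ and a smooth step $0\le F\le1$, with $F(E)=0$ for $E\le\eta$ and $F(E)=1$ for $E\ge\eta'$. Put $f_\pm(E)=\pm EF(\pm E)\ge0$.

Feshbach partitioning at zero energy keeps the spinors with $J^\dagger\mathcal H\psi=0$. We instead keep those with

$$
\Phi\psi\equiv\begin{pmatrix}J_+^\dagger f_+(\mathcal H)\psi\\ J_-^\dagger f_-(\mathcal H)\psi\end{pmatrix}=0 . \tag{7}
$$

Every state in the window satisfies this condition. Writing $\psi=J_0w+Jz$ turns it into the linear equation

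$$
Qz=-Rw,\qquad Q=\Phi J,\qquad R=\Phi J_0 . \tag{8}
$$

To solve (8), take $z=(x,y)\in D_2$ and set $Z=J_+x+J_-y$ and $Z'=J_+x-J_-y$. Both have norm $\|z\|$. With $f_\pm$ evaluated at $\mathcal H$,

$$
\langle z,Qz\rangle=\tfrac12\langle Z,(f_++f_-)Z\rangle+\tfrac12\langle Z',(f_+-f_-)Z\rangle . \tag{9}
$$

The first term is nonnegative. For the second, we use

$$
f_+(E)-f_-(E)=E-E\,[1-F(|E|)],
$$

where the subtracted function has modulus at most $\eta'$. As usual for indefinite block operators [16], the cross terms in $\langle Z',\mathcal HZ\rangle$ are purely imaginary. By (6),

$$
\operatorname{Re}\langle Z',\mathcal HZ\rangle=\langle J_+x,\mathcal HJ_+x\rangle-\langle J_-y,\mathcal HJ_-y\rangle\ge\delta\|z\|^2 .
$$

Consequently,

$$
\operatorname{Re}\langle z,Qz\rangle\ge\tfrac12(\delta-\eta')\|z\|^2 . \tag{10}
$$

The coupling between the retained and eliminated sectors does not appear in this bound. This is why no small parameter is needed.

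Appendix A.1 deduces from (10) that $Q$ and $Q^\dagger$ map $D_2$ onto $L^2$ with bounded inverses. We may thus define

$$
X=-Q^{-1}R,\qquad T=J_0+JX,\qquad N=1+X^\dagger X,\qquad K=T^\dagger\mathcal HT, \tag{11}
$$

$$
W=TN^{-1/2},\qquad H_{\rm eff}=W^\dagger\mathcal HW=N^{-1/2}KN^{-1/2}. \tag{12}
$$

The Appendix also shows that $X$ is bounded on $L^2$ and on $D_2$, and that $K$ is self-adjoint on $D_2$. Hence $H_{\rm eff}$ is self-adjoint on $N^{1/2}D_2=\{w:Ww\in D_2\}$.

Since $Cf_+(\mathcal H)C=f_-(\mathcal H)$, the maps $\Phi$, $X$ and $W$ commute with $C$. Therefore $CH_{\rm eff}C=-H_{\rm eff}$, and $H_{\rm eff}$ is the BdG Hamiltonian of one species of spinless fermions.

### 2.3 Exactness

We first identify the discarded states. For $z=(x,y)\in D_2$,

$$
\Phi^\dagger z=f_+(\mathcal H)J_+x+f_-(\mathcal H)J_-y=JQ^\dagger z+J_0R^\dagger z=(J-J_0X^\dagger)Q^\dagger z . \tag{13}
$$

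Because $Q^\dagger$ is onto, these vectors fill the range of $J-J_0X^\dagger$. That range is exactly the orthogonal complement of the range of $T$.

Equation (13) also gives $\|\Phi^\dagger z\|\ge\|Q^\dagger z\|\ge{\rm const}\,\|\Lambda^2z\|$. The bounded operators $Y_\pm=f_\pm(\mathcal H)J_\pm\Lambda^{-2}$ are therefore bounded below, and we can set

$$
W_\pm=Y_\pm(Y_\pm^\dagger Y_\pm)^{-1/2},\qquad P_\pm=W_\pm W_\pm^\dagger .
$$

Let $\Pi_+$, $\Pi_0$ and $\Pi_-$ be the spectral projectors of $\mathcal H$ for $E>\eta$, $|E|\le\eta$ and $E<-\eta$. The supports of $f_\pm$ imply

$$
P_\pm\le\Pi_\pm,\qquad WW^\dagger+P_++P_-=1 . \tag{14}
$$

Thus $WW^\dagger$ commutes with each $\Pi_j$. The operators $\pi_j=W^\dagger\Pi_jW$ are then projectors with $W\pi_j=\Pi_jW$. They sum to one, preserve the domain of $H_{\rm eff}$ and commute with it.

On the range of $\pi_0$, the map $W$ is a unitary equivalence between $H_{\rm eff}$ and the restriction of $\mathcal H$ to the whole window. For nonzero $w$ in the domain and in the range of $\pi_\pm$, we have $\pm\langle w,H_{\rm eff}w\rangle>\eta\|w\|^2$. Hence the $\pi_j$ are the spectral projectors of $H_{\rm eff}$ for the same three intervals. Since $W\pi_\pm W^\dagger=\Pi_\pm-P_\pm$, adding the three contributions proves Eq. (2).

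In particular, the two Hamiltonians have the same bound and continuum states in the window, with the same multiplicities. The reduction creates no spurious levels there. Majorana modes, their splittings and gap closings are all reproduced exactly.

### 2.4 Locality

Let $O$ be any of $W$, $W_\pm$, $P_\pm$, $N^{-1/2}$ or $K\Lambda^{-2}$. By (12), $H_{\rm eff}$ is a product of such operators and the differential operator $\Lambda^2$. Take two regions $\Sigma$ and $\Sigma'$ a distance $d\ge\hbar/\sqrt{m\delta}$ apart, with indicator functions $1_\Sigma$ and $1_{\Sigma'}$. We use a conjugation argument of Combes-Thomas type [17].

Smooth the function $\min\{\max[\operatorname{dist}(\mathbf r,\Sigma)-d/4,0],d/2\}$ over a radius $d/8$, and call the result $\rho$. It vanishes near $\Sigma$ and equals $d/2$ on $\Sigma'$. Its first two derivatives are bounded uniformly in $d$.

Conjugation by $e^{it\rho}$ replaces $\mathbf k$ by $\mathbf k+t\nabla\rho$ in (3). By Appendix A.2, all $t$-derivatives of $e^{-it\rho}Oe^{it\rho}$ at $t=0$ are bounded uniformly in $d$. Up to a phase, these derivatives are the repeated commutators $\operatorname{ad}_\rho^nO$. Since $1_{\Sigma'}(\operatorname{ad}^n_\rho O)1_\Sigma=(d/2)^n1_{\Sigma'}O1_\Sigma$, we obtain

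$$
\|1_{\Sigma'}O1_\Sigma\|\le C_nd^{-n}\qquad\text{for every }n. \tag{15}
$$

The dependence on the potentials is local too. Suppose that a second Hamiltonian $\tilde{\mathcal H}$ obeys the same bounds and differs from $\mathcal H$ only through $\mu(\mathbf r)$ and $\Delta(\mathbf r)$ inside $\Sigma$. Apply the argument to $\mathcal H\oplus\tilde{\mathcal H}$ with $\rho$ replaced by $\rho\varsigma$, where $\varsigma$ exchanges the two copies. The potentials commute with $\rho\varsigma$, so the same derivative bounds hold.

The block of $O\oplus\tilde O$ between $\varsigma=1$ and $\varsigma=-1$ is $(O-\tilde O)/2$. Multiplied on the left by $1_{\Sigma'}$, the same block of the $n$th commutator is $\frac12 1_{\Sigma'}(O-\tilde O)(d/2+\rho)^n$. As $\rho\ge0$,

$$
\|1_{\Sigma'}(O-\tilde O)\|\le C_nd^{-n}. \tag{16}
$$

The constants depend only on $n$, $m$, $\lambda$, $h$, $\mu_{\rm m}$, $\Delta_{\rm m}$, $F$ and $\theta$. They remain finite when the gap closes and the coherence length diverges.

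## 3 Self-consistency and explicit two-band Hamiltonians

### 3.1 Densities and *s*-wave pair potential

The ground state is specified by the generalized density matrix $\Gamma=\Theta(-\mathcal H)$. Equation (2) gives

$$
\Gamma=W\,\Theta(-H_{\rm eff})\,W^\dagger+P_- . \tag{17}
$$

Any occupation of zero modes can be transferred in the same way. The Bogoliubov transformation $(W,W_+,W_-)$ thus separates the gas into two spinless species. One is in the ground state of $H_{\rm eff}$, and the other is exactly empty.

For interaction strength $g<0$, the self-consistency conditions are

$$
\Delta(\mathbf r)=-g\,\Gamma_{14}(\mathbf r,\mathbf r),\qquad n(\mathbf r)=\Gamma_{11}(\mathbf r,\mathbf r)+\Gamma_{22}(\mathbf r,\mathbf r). \tag{18}
$$

Inserting (17) expresses them through two-band eigenstates and the local term $P_-$. Equation (17) is an operator identity, so the substitution is valid whichever cutoff is used to regularize the coincident-point limit. Among profiles obeying the bounds $\mu_{\rm m}$ and $\Delta_{\rm m}$, **the two-band and four-band self-consistency problems have exactly the same solutions.**

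At inverse temperature $\beta$, replace $\Theta(-E)$ by the Fermi function. Equation (2) is still exact inside the window. On the range of $\Pi_+$, both sides of (17) lie between $0$ and $e^{-\beta\eta}$, and the range of $\Pi_-$ follows by charge conjugation. The error in (17) therefore has norm at most $e^{-\beta\eta}$.

### 3.2 Uniform pair potential: Closed form

For constant $\mu$ and constant $\Delta>0$, an entire band can serve as the eliminated sector. With $S_{\mathbf k}=\sqrt{h^2+\lambda^2k^2}$, the known dispersions [9,18] are

$$
E_{\gtrless}^2=\xi^2+\Delta^2+S_{\mathbf k}^2\pm2\sqrt{\xi^2S_{\mathbf k}^2+h^2\Delta^2}. \tag{19}
$$

For $\mathbf k$ along $x$, write $\mathcal H=M+M'$, where $M=\xi\tau_z+\Delta\tau_y\sigma_y$ and $M'=\lambda k\sigma_x-h\tau_z\sigma_z$. Since $\sigma_y\mathcal H\sigma_y=M-M'$,

$$
\sigma_y\mathcal H\sigma_y\mathcal H=A_{\mathbf k}-2i\lambda k\Delta\,\tau_y\sigma_z,\qquad A_{\mathbf k}=\xi^2+\Delta^2-S_{\mathbf k}^2 . \tag{20}
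$$

Let $\psi$ be a real unit eigenvector with energy $E_>$. The four vectors $\psi$, $i\tau_y\sigma_z\psi$, $w_1=i\sigma_y\psi$ and $w_2=-i\tau_y\sigma_x\psi$ are orthonormal. Applying (20) to $\psi$ gives

$$
E_>\mathcal Hw_1=A_{\mathbf k}w_1-2\lambda k\Delta\,w_2 .
$$

The equation for $w_2$ follows because $\tau_y\sigma_z$ anticommutes with $\mathcal H$.

For a direction with polar angle $\phi$, apply $\operatorname{diag}(e^{-i\phi},1,1,e^{-i\phi})$ and multiply $w_1$ by $e^{i\phi}$. The resulting basis is smooth at $\mathbf k=0$, since the outer components of $\psi$ are odd in $k$ and the inner ones are even. In this basis,

$$
H_{\rm eff}(\mathbf k)=\frac1{E_>}\begin{pmatrix}A_{\mathbf k}&-2\lambda_{\mathbf k}\Delta\\-2\lambda_{\mathbf k}^*\Delta&-A_{\mathbf k}\end{pmatrix}. \tag{21}
$$

This chiral *p*-wave Hamiltonian has the exact eigenvalues $\pm E_<$ at all momenta. The combination $A_{\mathbf k}\pm2i\lambda k\Delta$ is the determinant whose winding was used by Tewari and Sau [19]. Unlike the construction of Section 2, this basis becomes singular at $\xi=\Delta=0$.

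### 3.3 Weak nonuniform potentials: Expansion with bounded remainder

Consider the plane with $\mu<h$, and write $\mathcal H=\mathcal H^{(0)}+U$. Here $U$ contains $V(\mathbf r)$ and $\Delta(\mathbf r)$ and has norm $\nu\le(h-\mu)/2$. Let $J_\pm$ span the upper helicity band of $\mathcal H^{(0)}$ and $J_0$ the lower one:

$$
J_0(u,v)=(au,\,-\lambda_{\mathbf k}^*bu,\,av,\,\lambda_{\mathbf k}bv)^T,\qquad a=\sqrt{\frac{S_{\mathbf k}+h}{2S_{\mathbf k}}},\qquad b=\frac1{2aS_{\mathbf k}} .
$$

Then (6) holds with $\delta$ replaced by $(h-\mu)/2$. Sections 2.2 and 2.3 apply with $\Lambda^2=\epsilon_{\mathbf k}+\delta$.

Label retained eigenstates of $\mathcal H^{(0)}$ by $i,j$ and eliminated ones by $l$. At zeroth order, $Q=|E_l|$ and $R=0$. The first variation of $f_\pm(\mathcal H)$ is a divided difference, so to first order $X_{lj}=-G_{lj}U_{lj}$. Here $G_{lj}=G(E_l,E_j)$, with

$$
G(e,E)=\frac{e-EF(E)}{e\,(e-E)}\quad(e>0),\qquad G(-e,-E)=-G(e,E). \tag{22}
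$$

For $e>0$, this is the Schrieffer-Wolff denominator $1/(e-E)$ when $E\le\eta$. It equals $1/e$ when $E\ge\eta'$, so it has no pole where the bands overlap. Substitution into (11) gives

$$
\begin{aligned}K_{ij}&=E_i\delta_{ij}+U_{ij}+\sum_lU_{il}U_{lj}\,(E_lG_{li}G_{lj}-G_{li}-G_{lj})+O(\nu^3),\\ N_{ij}&=\delta_{ij}+\sum_lU_{il}U_{lj}\,G_{li}G_{lj}+O(\nu^3).\end{aligned} \tag{23}
$$

By Appendix A.2 and Taylor's theorem, truncation at order $n$ leaves remainders of norm $O(\nu^{n+1})$ in $K\Lambda^{-2}$ and $N$. The bound is uniform in the shapes of $V$ and $\Delta$.

For small $\nu$, an approximate solution of the exact or truncated equation $Kw=ENw$ with $|E|\le\eta$ obeys $\|\Lambda^2w\|\le{\rm const}\,\|w\|$. It therefore solves the other equation up to $O(\nu^{n+1})$. Each spectral point of either problem in the window lies within that distance of the other spectrum.

At first order, the particle block and pair potential of $H_{\rm eff}$ are

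$$
\epsilon_{\mathbf k}-\mu-S_{\mathbf k}+aVa+\lambda_{\mathbf k}b\,V\,\lambda_{\mathbf k}^*b,\qquad -\big[a\,\Delta(\mathbf r)\,\lambda_{\mathbf k}b+\lambda_{\mathbf k}b\,\Delta(\mathbf r)\,a\big]. \tag{24}
$$

This recovers the helicity projection [3,4], with its operator ordering and a bound on its error.

## 4 Range of validity: Exact *versus* approximate two-band theory

### 4.1 Topological phase and its boundary

For a uniform superfluid with $h\ge\sqrt{\mu^2+|\Delta|^2}$ and $\Delta\neq0$, Eq. (1) gives

$$
\delta\ge(1-1/\sqrt2)\,h,\qquad \delta>h-\sqrt{\mu^2+|\Delta|^2}. \tag{25}
$$

The first inequality shows that the window stays open at the transition. The right-hand side of the second is the excitation energy at $\mathbf k=0$, which bounds the bulk gap from above. The window can therefore contain the entire gap.

This remains true for any bounded profile $\Delta(\mathbf r)$ and any $V\ge0$, because then $\delta\ge h-\mu$. All subgap states of vortices, solitons, walls and repulsive impurities are thus described exactly. So are those of the interfaces between topological and non-topological phases studied in Ref. [9].

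Two comparisons with Ref. [8] illustrate the gain. First, its pair potential is $-2\lambda_{\mathbf k}\Delta/(h+S_{\mathbf k})$. As $\Delta\to0$ on the Fermi surface, Eqs. (21) and (24) both give $-\lambda_{\mathbf k}\Delta/S_{\mathbf k}$. The earlier *p*-wave gap is too large by the factor $2S_{\mathbf k}/(h+S_{\mathbf k})$, even in that limit.

Second, consider the entry of Table 1 in Ref. [8] with $2m\lambda/\hbar^2k_{\rm F}=0.75$ and binding energy $0.928E_{\rm F}$. The projected theory gives a critical pair potential of $0.0702E_{\rm F}$, against the four-band value $0.990E_{\rm F}$. The tabulated $h=1.04E_{\rm F}$ and $\mu=0.317E_{\rm F}$ imply $\delta\approx0.72E_{\rm F}$. By Section 3.1, our two-band equations have the four-band solution at this point.

### 4.2 Optimality of the energy window

A theory intended for nonuniform or self-consistent problems should at least vary continuously with a constant pair potential. Fix a uniform $\mu$ and $\Delta_{\rm m}>0$. Consider any continuous $4\times2$ isometries $W(\mathbf k,\Delta)$ and continuous Hermitian $2\times2$ matrices $H_2(\mathbf k,\Delta)$, defined for all complex $|\Delta|\le\Delta_{\rm m}$. We assume only that

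$$
\varphi(\mathcal H)=W\varphi(H_2)W^\dagger\quad\text{for all }\varphi\text{ vanishing outside }[-\eta,\eta]. \tag{26}
$$

Section 2 provides such a family for every $\eta<\delta$. Let $\eta_*$ be the supremum of the attainable values of $\eta$.

If $\mu\le0$, all four eigenvalues at $\mathbf k=0$, $\Delta=0$ lie in $[-\delta,\delta]$. The right-hand side of (26) has rank at most two, so $\eta_*=\delta$ for every $\lambda$.

If $\mu>0$, choose $0<r\le\min(\mu,\Delta_{\rm m})$ with $r<h$. Keep $\mathbf k$ along the positive $x$ axis and consider the ball

$$
\xi^2+|\Delta|^2\le r^2
$$

in the variables $(\xi,\operatorname{Re}\Delta,\operatorname{Im}\Delta)$. In this ball $k\le k_r\equiv\sqrt{2m(\mu+r)}/\hbar$. Moreover $E_<E_>\ge|A_{\mathbf k}|\ge h^2-r^2>0$, so $\mathcal H$ has no zero eigenvalue there. On the bounding sphere, (19) yields

$$
E_<^2\le(h-r)^2+\lambda^2k_r^2,\qquad E_>^2-E_<^2\ge4hr .
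$$

Suppose that $\eta^2\ge(h-r)^2+\lambda^2k_r^2$. By (26), $H_2$ has eigenvalues $\pm E_<$ on the sphere and no zero eigenvalue inside. Its positive eigenspace is then a line that extends continuously over the ball, so it has Chern number zero on the sphere. The map $W$ identifies it there with the $E_<$ eigenspace of $\mathcal H$.

However, $E_<$ is simple on the sphere for every $\lambda$, so its Chern number can be computed at $\lambda=0$. There the eigenspace is the lower one of

$$
\begin{pmatrix}\xi&\Delta\\\Delta^*&-\xi\end{pmatrix}
$$

in the $(u^\downarrow,v^\uparrow)$ block. This is the monopole bundle, with Chern number $\pm1$, which is a contradiction.

For $\delta>0$, taking $r=\min(\mu,\Delta_{\rm m})$ gives

$$
\delta\le\eta_*\le\sqrt{\delta^2+\lambda^2k_r^2}. \tag{27}
$$

For $\delta\le0$, letting $r\to h$ shows that any window has $\eta\le|\lambda|k_h$, which vanishes with $\lambda$. Thus **neither condition (1) nor the threshold $\delta$ can be improved uniformly in the spin-orbit coupling.**

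Nor can (15) be replaced by exponential decay at a rate independent of $\Delta$, as in the analogous result of Ref. [14]. Take $0<\mu<h$ and small $\Delta>0$. Exponential decay would make $H_2(k_x,0)$ holomorphic in a fixed strip about the real axis. Near the Fermi point $-\det H_2=E_<^2$, so the square root in (19) would be holomorphic in that strip too. But its radicand has simple zeros at $\xi S_{\mathbf k}=\pm ih\Delta$, a distance $O(\Delta)$ from the real axis.

## 5 Conclusions and outlook

We have shown that a spin-orbit-coupled Fermi superfluid obeying (1) has an exact two-band description. A smooth filter in the Feshbach condition [Eq. (7)] produces an equation that is solvable at any coupling strength [Eq. (10)]. The resulting theory reproduces the low-energy states and the self-consistent ground state [Eqs. (2) and (17)], is local [Eqs. (15) and (16)], and has a window that is optimal in the sense of Eq. (27). Section 2 does not use the spatial dimension, so it also applies to wires and to 3D gases.

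The general construction involves smooth functions of the four-band Hamiltonian, and we make no claim about its numerical cost. Equations (21)–(24) give explicit forms for uniform systems and for weak potentials. Outside the window, the eigenvalues of the general $H_{\rm eff}$ need not be quasiparticle energies. The value of $\eta_*$ for $\mu>0$ and finite $\lambda$, and the extension to time-dependent pair potentials, remain open.

## Appendix A: Operator estimates

### A.1 Solvability in the continuum

Write $\mathcal H=\mathcal H_0+B$ with $\mathcal H_0=\tau_z\Lambda^2$. The symmetric operator $B$ is bounded from $D_1$ to $L^2$, so $\mathcal H$ is self-adjoint on $D_2$. For complex $\zeta$, put $\langle\zeta\rangle=\delta+|\zeta|$. Interpolation between $a=0$ and $a=2$ gives

$$
\|\Lambda^a(\mathcal H-\zeta)^{-1}\|\le{\rm const}\,\langle\zeta\rangle^{a/2}/|\operatorname{Im}\zeta|,\qquad0\le a\le2, \tag{A1}
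$$

and the same bound holds for $\mathcal H_0$.

We use the Helffer-Sjöstrand formula [20]. For a smooth compactly supported $\chi$ and any $n$, it reads

$$
\chi(\mathcal H)=\frac1\pi\int\bar\partial\tilde\chi(\zeta)\,(\mathcal H-\zeta)^{-1}d^2\zeta,\qquad|\bar\partial\tilde\chi|\le C_n\frac{|\operatorname{Im}\zeta|^n}{\langle\zeta\rangle^{n+1}} . \tag{A2}
$$

Here $\tilde\chi$ is a suitable extension of $\chi$, and $C_n$ depends on finitely many of the quantities $\sup\langle E\rangle^j|\chi^{(j)}(E)|$. These stay bounded when $F$ is smoothly cut off at increasingly large energies. We can therefore use (A2) for $F$ in the absolutely convergent differences and derivatives below.

Let $p=F(\mathcal H_0)=(1+\tau_z)/2$. By the resolvent identity, the integrand for $[F(\mathcal H)-p]\Lambda^{1/2}$ contains

$$
(\mathcal H-\zeta)^{-1}B(\mathcal H_0-\zeta)^{-1}\Lambda^{1/2}.
$$

Equations (A1) and (A2) bound the integrand by a multiple of $\langle\zeta\rangle^{-9/4}$, which is integrable over the plane. Hence $[F(\mathcal H)-p]\Lambda^{1/2}$ is bounded.

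Call an operator *lower order* if it is bounded from $D_{3/2}$ to $L^2$. Since $\Lambda^{-1/2}\mathcal H$ is lower order, so is

$$
f_+(\mathcal H)-p\Lambda^2=[F(\mathcal H)-p]\mathcal H+pB .
$$

The same argument applies to $f_-(\mathcal H)-(1-p)\Lambda^2$.

The unitary $(J_0,J_+,J_-)$ commutes with $\Lambda$. It transforms $\mathcal H_0$ into $\operatorname{diag}(\tau_z,1,-1)\Lambda^2$ up to a bounded operator, because $s\Lambda^2$ and $(1-c)\Lambda^2$ are bounded. For the basis in Section 3.3 the correction is zero. It follows that $Q-\Lambda^2$, $Q^\dagger-\Lambda^2$, $R$ and $R^\dagger$ are lower order, where daggers denote formal adjoints on $D_2$.

Every lower-order operator $L$ obeys $\|Lz\|\le\frac12\|\Lambda^2z\|+{\rm const}\,\|z\|$. Together with (10), this gives

$$
\|\Lambda^2z\|\le{\rm const}\,\|Q_tz\|,\qquad Q_t=(1-t)\Lambda^2+tQ,
$$

uniformly for $0\le t\le1$. Starting from $Q_0=\Lambda^2$, invertibility extends to $t=1$ in finitely many Neumann-series steps. The same reasoning applies to $Q^\dagger$.

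Thus $X$ is bounded from $D_{3/2}$ to $D_2$. It is also bounded on $L^2$, since its adjoint is $-R^\dagger(Q^\dagger)^{-1}$. The operators $\mathcal HJX$ and $J^\dagger\mathcal HJ_0$ are lower order, and so is $K-\tau_z\Lambda^2$. The Kato-Rellich theorem then makes the symmetric operator $K$ self-adjoint on $D_2$.

### A.2 Smooth dependence on parameters

Sections 2.4 and 3.3 use families $\mathcal H_t=\mathcal H+tB_1+t^2B_2$, with symmetric $B_j$ bounded from $D_1$ to $L^2$. Each derivative of the resolvent is a finite sum of products containing $q\ge1$ such operators and $q+1$ resolvents. By (A1), each product has norm at most

$$
{\rm const}\,\langle\zeta\rangle^{q/2}|\operatorname{Im}\zeta|^{-q-1}.
$$

Its contribution to (A2) is bounded by a multiple of $\langle\zeta\rangle^{-2-q/2}$, which is integrable. Hence $F(\pm\mathcal H_t)$ is smooth in operator norm, and $f_\pm(\mathcal H_t)$ is smooth as a map from $D_2$ to $L^2$.

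In Section 3.3, the maps $J_0$ and $J_\pm$ do not depend on $t$. In Section 2.4, $s$ and $1-c$ agree on the spectrum of $\xi_t$ with compactly supported functions. The same expansion, with one use of (A1) at $a=2$, makes them smooth as maps from $L^2$ to $D_2$.

Therefore $Q$, $Q^\dagger$, $R$ and $R^\dagger$ are smooth from $D_2$ to $L^2$, and the inverses of $Q$ and $Q^\dagger$ are smooth from $L^2$ to $D_2$. This makes $X$ smooth on $D_2$ and, through its adjoint, on $L^2$.

The inverse square roots in $W$ and $W_\pm$ involve bounded positive operators with uniform lower bounds. They are smooth by Cauchy's integral formula. All remaining operators in Section 2.4 are products of those just considered and the resolvent $\Lambda_t^{-2}$. Every derivative bound depends only on the parameters listed after (16) and on the norms of $B_j\Lambda^{-1}$.
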